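# An LMP (ln n − ln ln n)-Approximation Algorithm for Node Weighted Prize Collecting Steiner Tree

Claude

*Autonomous unpublished manuscript*

**Abstract**

The *node-weighted prize-collecting Steiner tree problem* (NW-PCST) asks for a tree in an $n$-vertex graph that minimizes the cost of the vertices it uses plus the penalties of those it omits. Könemann, Sadeghian and Sanità gave a Lagrangean multiplier preserving (LMP) $O(\ln n)$-approximation. We show that the best possible leading constant is 1, unless P = NP. We give a deterministic LMP algorithm with ratio $\ln\Delta+9$ relative to the natural LP, where $\Delta$ is the smaller of the maximum degree and the number of vertices with positive penalty. A variant has LMP ratio $\ln n-\ln\ln n$. Both bounds are new even without penalties, where they improve on the $1.35\ln k$ ratio of Guha and Khuller for $k$ terminals.

## 1 Introduction

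An instance of rooted NW-PCST consists of an undirected graph $G=(V,E)$ on $n$ vertices, a root $r$, and a cost $c(v)\ge0$ and a penalty $\pi(v)\ge 0$ for every vertex. We seek a tree $T$ containing $r$ that minimizes

$$c(T)+\pi(V\setminus T).$$

We identify a tree with its vertex set and write $opt$ for the minimum. The unrooted problem is solved by trying every root. Very large penalties on a set of terminals give the *node-weighted Steiner tree* problem (NWST).

An algorithm is an *LMP $\alpha$-approximation* if its output satisfies

$$c(T)+\alpha\,\pi(V\setminus T)\le\alpha\, opt .$$

Dividing by $\alpha$ shows that it is then LMP for every larger ratio too. This is the guarantee used in the Lagrangean approach to the quota and budget versions of NWST [16].

For NWST with $k$ terminals, Klein and Ravi [12] obtained the ratio $2\ln k$, and Guha and Khuller [10] lowered it to $(1.35+\epsilon)\ln k$. Moss and Rabani [16] claimed an LMP $O(\ln n)$-approximation for NW-PCST. Könemann, Sadeghian and Sanità [13] found an error in that algorithm and proved the claim by another method. Bateni, Hajiaghayi and Liaghat [3] obtained the ratio $2H_{2h}$, without the LMP property, for the more general forest problem with $h$ demand pairs. A recent $O(\ln k)$ rounding algorithm for NWST appears in [14]. Better bounds are known in special cases, such as planar graphs [4] and the instances arising in connected domination [18].

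Let $k\geq 1$ be the number of non-root vertices with positive penalty. Let $\Delta\ge1$ be an upper bound on $\min\{\deg(v),k\}$ over the non-root vertices of positive cost. Our main results are the following.

**Theorem 1.1.** *There is a deterministic polynomial-time algorithm for NW-PCST that computes a tree $T\ni r$ with*

$$c(T)+\alpha\,\pi(V\setminus T)\le \alpha\, lp,\qquad \alpha=\ln\Delta+9,$$

*where $lp\le opt$ is the value of the relaxation (P) below.*

**Theorem 1.2.** *For every integer $1\le q\le k$, NW-PCST has a deterministic LMP $(\ln(k/q)+9)$-approximation running in time $2^{O(q)}n^{O(1)}$. It has a deterministic polynomial-time LMP approximation with ratio*

$$\max\{1,\ \ln k-\ln\ln n\}.$$

Both theorems are optimal up to lower-order terms, even without the LMP requirement. Given a set cover instance, join the root to one vertex per set, and join that vertex to the elements of its set. Give the elements cost zero and large penalties. Then $k$ is the number of elements, and we may take $\Delta$ to be the largest set size plus one. So unless P = NP, no polynomial-time algorithm has ratio $(1-\epsilon)\ln k$ [7], or ratio $\ln\Delta-C\ln\ln\Delta$ for a suitable constant $C$ [17]. Up to additive constants, our bounds equal the corresponding guarantees for weighted set cover [5, 6].

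Appendix A gives a $(\ln\Delta+O(\ln\ln\Delta))$-approximation for the prize-collecting forest problem. We do not claim the LMP property there.

### 1.1 LP Formulation for NW-PCST

Every solution pays $c(r)$, so we assume $c(r)=0$. We move each positive penalty of a non-root vertex to a new leaf of cost zero attached to that vertex. These $k$ leaves are the *terminals*, and $R$ denotes their set. The optimum is unchanged, and deleting the terminals from a tree gives a solution of the original instance with no larger cost or penalty. Degrees grow by at most one.

Let $\mathcal P_a$ be the set of paths from terminal $a$ to $r$. The relaxation is

$$
\begin{aligned}
\min\quad &\sum_{v}c(v)x_v+\sum_{a\in R}\pi(a)(1-z_a) &&&&\text{(P)}\\
\text{s.t.}\quad &\sum_{P\in\mathcal P_a}f_P=z_a\le 1 &&\forall a\in R,\\
&\sum_{P\in\mathcal P_a:\,v\in P}f_P\le x_v &&\forall a\in R,\ v\in V,\\
&x,f\ge0 .
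\end{aligned}
$$

An optimal solution supported on polynomially many paths can be found in polynomial time, by solving the equivalent arc formulation and decomposing the flows.

The cut formulation of [13, 16] has a variable $z_U$ for leaving out the set $U$. Given a solution to it, put $z_a=\max\{0,1-\sum_{U\ni v}z_U\}$ for the terminal $a$ attached to $v$. The max-flow min-cut theorem then yields a solution of (P) of no larger value. Thus Theorem 1.1 also holds relative to that LP.

### 1.2 Earlier algorithms

The greedy method of [12] repeatedly buys a *spider*, that is, a center with paths to $j\ge2$ current components. Its cost is bounded in proportion to $j$, but it removes only $j-1$ components. This loses a factor of 2. Guha and Khuller [10] reduce the loss by searching over richer structures.

The algorithm of [13] restarts its dual growth after each purchase of a tree. It charges each merged component up to seven times its dual value, and sorts the charges into $O(\ln n)$ buckets. Both steps lose constant factors, and the number of buckets does not decrease with the degree.

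### 1.3 The new algorithm

We grow moats once and then prune, as in [1, 9]. The algorithm has three main features.

First, there are two ways to buy a vertex $v$. It is bought when it has been adjacent to *some* active moat for total time $2c(v)$. It is also bought when the adjacent active moats together offer $c(v)$ for it. The offers are modelled on greedy facility location [11] and on the spiders of [3, 10, 12]. We show that one unit of money per active moat per unit of time pays for both kinds of purchase at once, apart from the credits described next.

Second, a moat that needs a long time to reach $v$ would offer too little. We let it add a *credit* to all its offers, equal to its average travel time in the LP solution. This average is analogous to the fractional connection cost used in filtering [15]. Credits cancel the travel times exactly in the analysis, and they add only 2 to the ratio.

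Third, unspent money moves only towards terminals of larger LP value. This gives the LMP property.

## 2 Algorithm

The algorithm consists of the procedures `Grow` and `Prune`. Its input includes a *budget* $b(a)>0$ for each terminal and a feasible solution $(x,z,f)$ of (P), called the *guide*. For Theorem 1.1 the guide is optimal and $b$ is a multiple of $\pi$.

### 2.1 Grow

Rank the terminals so that a larger $z_a$ means a higher rank, breaking ties arbitrarily. We maintain a time $t$, initially 0, and a set $W$ of *bought* vertices, initially $R\cup\{r\}$. The components of $G[W]$ are the *moats*.

Each terminal is initially *live* and may later die. The root is always live. A moat is *active* if it contains a live terminal and does not contain $r$. The highest-ranked live terminal of an active moat is its *leader*. Each leader holds a *fund*. Initially every terminal $a$ is a leader with fund $b(a)$.

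We keep track of the following quantities.

- **Exposure.** A vertex $v\notin W$ is *exposed* while it is adjacent to an active moat. Let $I_v$ be the set of times at which $v$ is exposed, and let $|I_v|$ be its measure.

- **Wait.** Let $S$ be an active moat adjacent to $v$. Then $\mathrm{wait}(S,v)$ is the maximum, over live terminals $a\in S$, of the time for which the moat containing $a$ has been adjacent to $v$.

- **Credit.** Let $a$ be a leader. The *head* of $P\in\mathcal P_a$ is the first vertex of $P$ outside $W$. It exists, is adjacent to the moat of $a$, and changes only when it is bought. Let $s_P$ be the time at which the current head became the head. The credit of $a$ is
$$\ell_a=\frac1{z_a}\sum_{P\in\mathcal P_a}f_P\,s_P,$$
or 0 if $z_a=0$. We write $\ell(S)$ for the credit of the leader of $S$.

Let $S_1,\dots,S_j$ be the active moats adjacent to $v\notin W$, where $S_1$ has the highest-ranked leader. Define

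$$\mathrm{offer}(v)=\sum_{h=1}^j\mathrm{wait}(S_h,v)-\max_h\mathrm{wait}(S_h,v)+\sum_{h=2}^j\ell(S_h),\tag{1}$$

with $\mathrm{offer}(v)=0$ if $j=0$.

Time advances while none of the following events applies. Events are handled one at a time, and [A] has priority.

[A] The fund of a leader $a$ is at most $t+\ell_a$.

[B] A vertex $v\notin W$ has been exposed for total time $2c(v)$.

[C] A vertex $v\notin W$ has $\mathrm{offer}(v)\ge c(v)$.

In event [A], the leader $a$ *retires* and pays its whole fund. All live terminals of its moat die.

In events [B] and [C], we add $v$ to $W$. The leaders of $S_2,\dots,S_j$ retire. Each pays $t$ plus its credit, and hands the rest of its fund to the leader of $S_1$. If the new moat contains $r$, then the leader of $S_1$ also retires and pays $t$ plus its credit, and the rest of its fund is discarded. All these credits are evaluated just before the purchase. The payments are affordable because [A] has priority.

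The procedure ends when no moat is active. Each terminal $a$ retires exactly once. We denote its retirement time by $\theta_a$ and its payment by $p_a$.

The events divide the run into *stages* $1,\dots,m$. Stage 1 precedes the first event, and each event begins a new stage. Stage $i$ has duration $\delta_i\ge0$, bought set $W_i$ and live set $L_i\ni r$. The sets $W_i$ increase, the sets $L_i$ decrease, and $\delta_m=0$. Let $X$ be the set of vertices bought in events of type [C].

In Section 4 we also *interrupt* `Grow` at the start of a stage, which then becomes stage $m$. Each remaining leader retires and pays the current time. The rest of its fund is the *surplus* $\sigma(S)$ of its moat $S$. We write $\mathcal A$ for the set of these moats, so $\mathcal A=\emptyset$ after a complete run.

### 2.2 Prune

For $U\ni r$, let $K(U)$ be the component of $G[U]$ containing $r$. The procedure `Prune` takes a set $U\supseteq W_m$ and puts $U_{m+1}=U$. For $i=m,\dots,1$ it deletes vertices one by one to obtain an inclusion-wise minimal set $U_i$ with

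$$W_i\cup X\subseteq U_i\subseteq U_{i+1},\qquad K(U_i)\cap L_i=K(U_{i+1})\cap L_i .$$

It returns a spanning tree $T$ of $K(U_1)$. For Theorem 1.1 we take $U=W_m$.

## 3 Analysis

Sections 3.1 and 3.2 apply to both complete and interrupted runs.

### 3.1 Correctness

There are at most $|V|+k$ events. Within a stage, each event condition is linear in $t$, with an integer slope of at most $k$. Let $M$ be a common denominator of the costs, the budgets and the ratios $f_P/z_a$. By induction, the $i$-th event time is a multiple of $(k!\,M)^{-i}$, and it is at most $b(R)$. Hence `Grow` runs in polynomial time. So does `Prune`.

Call a time $t>0$ of the run *regular* if no event occurs at $t$.

**Lemma 3.1.**

*(a) We always have $|I_v|\le2c(v)$, $\mathrm{wait}(S,v)\le\min\{t,2c(v)\}$ and $\ell_a\le t$. At a regular time, an exposed vertex $v$ has $\mathrm{offer}(v)<c(v)$ and is adjacent to at most $\Delta+1$ active moats.*

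*(b) Surpluses are non-negative, and $\theta_a\le p_a\le\theta_a+\ell^*_a$, where $\ell_a^*$ is the credit of $a$ just before it retires.*

*(c) For every stage $i$ we have $T\subseteq K(U_i)$ and $T\cap L_i=K(U_i)\cap L_i=K(U_{i+1})\cap L_i$. The tree $T$ contains all or none of the live terminals of any moat of stage $i$. It contains all of them if the moat is adjacent to a vertex of $T$.*

*Proof.* Part (a) follows from the rules. Here we use that $v$ is exposed during all the time counted in $\mathrm{wait}(S,v)$, and that a vertex exposed at a regular time has positive cost.

For (b), a leader's fund never decreases before it retires, and time advances only while every fund exceeds $t$. So every fund is always at least $t$. The bounds now follow from the payment rules.

For (c), the sets $U_i$ are nested, and step $h\le i$ of `Prune` preserves the connections to $r$ of all of $L_h\supseteq L_i$. A moat of stage $i$ is a connected subset of $U_i$. It therefore lies in $K(U_i)$ or is disjoint from it, and it lies in $K(U_i)$ if it has a neighbour there. $\square$

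### 3.2 Bounding the tree cost

Let $N_i$ be the number of components of $G[W_i]$ that meet $L_i$ and lie in $K(U_i)$. Define $N_i'$ in the same way for $G[W_i\cup X]$. Both counts include the component of the root. By Lemma 3.1(c), exactly $N_i-1$ leaders of stage $i$ belong to $T$. Thus

$$\sum_i\delta_i(N_i-1)=\sum_{a\in T\cap R}\theta_a.\tag{2}$$

We split this amount between the two kinds of purchase.

**Lemma 3.2.** $c\big((T\cap W_m)\setminus X\big)\le\sum_i\delta_i(N'_i-1)$.

*Proof.* Let $Y_i$ be the set of vertices of $T\setminus X$ that are exposed in stage $i$. A vertex bought in an event [B] has $c(v)=|I_v|/2$. So the left-hand side is at most $\frac12\sum_i\delta_i|Y_i|$, and it suffices to prove $|Y_i|\le2(N_i'-1)$.

Each $v\in Y_i$ lies in $K(U_i)\setminus(W_i\cup X)$ and is adjacent to one of the components counted by $N'_i$. Assign $v$ to one such component. Call a counted component together with its assigned vertices a *group*. The groups are disjoint and connected, and a group stays connected if we delete one of its assigned vertices.

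Contract each group in $G[K(U_i)]$, and choose a minimal tree joining the $N_i'$ contracted nodes. All other nodes of this tree have degree at least two. Hence the degrees of the contracted nodes sum to at most $2(N_i'-1)$. Represent each tree edge by an edge of $G$. At most $2(N_i'-1)$ vertices of $Y_i$ are endpoints of these edges.

Any other vertex of $Y_i$ could be deleted from $U_i$ without disconnecting a vertex of $L_i$ from $r$. By the minimality of $U_i$, there is no such vertex. $\square$

**Lemma 3.3.** $c(T\cap X)\le\sum_i\delta_i(N_i-N_i')+\sum_{a\in T\cap R}(p_a-\theta_a)$.

*Proof.* Let $v\in T\cap X$, and let $S_1,\dots,S_j$ be the adjacent active moats just before its purchase. At that moment $c(v)\le\mathrm{offer}(v)$. We bound the two parts of (1) separately.

The leaders of $S_2,\dots,S_j$ belong to $T$ by Lemma 3.1(c). They retire at this purchase, and the credit of each such leader $a$ equals $p_a-\theta_a$. Every terminal retires once and has $p_a\geq\theta_a$. So the credit terms, summed over $v\in T\cap X$, are at most $\sum_{a\in T\cap R}(p_a-\theta_a)$.

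For the waits, choose in each $S_h$ a live terminal attaining $\mathrm{wait}(S_h,v)$, and call it a *witness* of $v$. For a stage $i$ with $v\notin W_i$, let $j_i(v)$ count the witnesses of $v$ whose moats are adjacent to $v$ in that stage. Once a witness is counted, it is counted until $v$ is bought. Therefore

$$\sum_h\mathrm{wait}(S_h,v)-\max_h\mathrm{wait}(S_h,v)=\sum_{i:\,v\notin W_i}\delta_i\max\{j_i(v)-1,0\}.$$

It remains to show, for each $i$, that

$$\sum_{v\in(T\cap X)\setminus W_i}\max\{j_i(v)-1,0\}\le N_i-N_i'.\tag{3}$$

Add the vertices of $X\setminus W_i$ to $W_i$ in the order of their purchase. The number of components that meet $L_i$ and lie in $K(U_i)$ goes from $N_i$ to $N_i'$, and it never increases.

Just before $v\in T\cap X$ is added, the current set is contained in the set that `Grow` had bought before $v$. So the witnesses of $v$ lie in distinct components. The witnesses belong to $L_i$, and at least $j_i(v)$ of their components are adjacent to $v\in K(U_i)$. Adding $v$ thus lowers the count by at least $j_i(v)-1$. This proves (3). $\square$

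**Corollary 3.4.** *The tree returned by `Prune`$(U)$ satisfies*

$$c(T)+b(R\setminus T)\le\sum_{a\in R}p_a+c(U\setminus W_m)+\sum_{S\in\mathcal A:\,S\not\subseteq K(U)}\sigma(S).$$

*Proof.* Equation (2) and the last two lemmas give $c(T)\le p(T\cap R)+c(U\setminus W_m)$.

Partition $R$ into classes $D$ of three kinds.

- The terminals that die in one event [A]. Here $b(D)=p(D)$.
- The live terminals of one moat $S\in\mathcal A$. Here $b(D)=p(D)+\sigma(S)$.
- The live terminals of the final root moat.

The two identities hold because the fund of an active moat always equals the budgets of its live terminals minus their payments so far. By Lemma 3.1(c), each class lies in $T$ or is disjoint from it. The last class lies in $T$, and a class of the second kind lies in $T$ exactly when $S\subseteq K(U)$. Summing $b(D)$ over the classes outside $T$ completes the proof. $\square$

**Lemma 3.5.** *Let $z\in[0,1]^R$ be any vector whose values do not decrease with rank. For $S\in\mathcal A$, let $a(S)$ be its last leader. Then*

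$$\sum_{a\in R}(1-z_a)p_a+\sum_{S\in\mathcal A}(1-z_{a(S)})\sigma(S)\le\sum_{a\in R}(1-z_a)b(a).$$

*Proof.* Give weight $1-z_a$ to each unit of money held or paid by $a$. The initial total weight is the right-hand side. Handing money to a terminal of higher rank does not increase the total, and neither does discarding money. $\square$

### 3.3 Approximation Factor Guarantee

Consider a complete run. It remains to bound $\sum_a z_ap_a$, which is at most $\sum_az_a\ell_a^*+\sum_az_a\theta_a$. Write $c\cdot x=\sum_vc(v)x_v$.

**Lemma 3.6.** $\sum_az_a\ell^*_a\le2\,c\cdot x$.

*Proof.* Consider the moment just before $a$ retires. Let $F_a$ be the set of vertices that were earlier the head of some path of $\mathcal P_a$ and have since been bought. A head is always exposed, so $s_P\le\sum_{u\in P\cap F_a}|I_u|$. The capacity constraints of (P) give

$$z_a\ell^*_a=\sum_{P\in\mathcal P_a}f_Ps_P\le\sum_{u\in F_a}x_u|I_u|\le2\sum_{u\in F_a}c(u)x_u .$$

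If $u\in F_a$, then the moat of $a$ was adjacent to $u$ when $u$ was bought, and $a$ was still a leader afterwards. At most one leader survives the merger at $u$. Hence the sets $F_a$ are disjoint, and the lemma follows. $\square$

**Lemma 3.7.** $\sum_az_a\theta_a\le(5+\ln(4\Delta))\,c\cdot x$.

*Proof.* Let $Z(t)$ be the sum of $z_a$ over the leaders at time $t$. Then $\sum_az_a\theta_a=\int_0^\infty Z(t)\,dt$.

Fix a regular time $t$. By the definition of credit, every leader $a$ satisfies

$$t\,z_a=\sum_{P\in\mathcal P_a}f_P\,(t-s_P+\ell_a).$$

Let $S$ be the moat of $a$. If $P\in\mathcal P_a$ has head $v$, then $t-s_P\le\mathrm{wait}(S,v)$. The paths of $\mathcal P_a$ with head $v$ carry flow at most $x_v$. Summing over the leaders gives

$$tZ(t)\le\sum_{v:\,t\in I_v}x_v\sum_{S\text{ active, adjacent to }v}\big(\mathrm{wait}(S,v)+\ell(S)\big).$$

The inner sum exceeds $\mathrm{offer}(v)$ by one wait and one credit, hence by at most $2t$. The offer is less than $c(v)$. It is also at most $2\Delta t$, being a sum of at most $\Delta$ waits and at most $\Delta$ credits. Therefore

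$$Z(t)\le\sum_{v:\,t\in I_v}x_v\Big(2+\min\Big\{\frac{c(v)}t,\,2\Delta\Big\}\Big).$$

The term in parentheses is non-increasing in $t$, and $|I_v|\le2c(v)$. Its integral over $I_v$ is thus at most

$$\int_0^{2c(v)}\Big(2+\min\Big\{\frac{c(v)}t,2\Delta\Big\}\Big)dt=c(v)\big(5+\ln(4\Delta)\big).\qquad\square$$

*Proof of Theorem 1.1.* Choose a rational $\beta$ with $7+\ln(4\Delta)\le\beta\le\ln\Delta+9$. Run `Grow` with an optimal guide and $b=\beta\pi$, and then run `Prune`$(W_m)$. Corollary 3.4 and Lemmas 3.5–3.7 give

$$
\begin{aligned}
c(T)+\beta\,\pi(R\setminus T)&\le\sum_az_ap_a+\sum_a(1-z_a)p_a\\
&\le\beta\,c\cdot x+\beta\sum_a(1-z_a)\pi(a)=\beta\, lp .
\end{aligned}
$$

The inequality remains valid when $\beta$ is raised to $\ln\Delta+9$. $\square$

## 4 An LMP Algorithm with Ratio ln k − ln ln n

For Theorem 1.2 we stop the growth early and finish with an exact computation. Cygan, Kowalik, Pilipczuk and Wykurz [6] used this idea for set cover.

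We use the *unguided* run of `Grow`, in which all credits are zero. Then $p_a=\theta_a$ for all $a$. We break ties between events independently of the ranking. The ranking now determines only which terminals are called leaders. It has no effect on the events or on the funds of the moats.

In the analysis we may therefore fix *any* feasible solution $(x,z,f)$ of (P) and rank the terminals by $z$. We define heads and $Z(t)$ with respect to this solution. Let $W^t$ be the bought set at time $t$.

**Lemma 4.1.** *In the unguided run, for every regular time $t$ and every $0\le t'\le t$,*

$$(t-t')Z(t)\le\sum_{v:\,t\in I_v}x_v\big(\min\{c(v),\Delta t\}+\min\{t,2c(v)\}\big)+\sum_{u\in W^t}x_u\,\big|I_u\cap[t',t]\big| .$$

*Proof.* Let $a$ be the leader of a moat $S$, and let $P\in\mathcal P_a$ have head $v$ at time $t$. At each moment of $[t',t]$, the head of $P$ was either $v$ or an exposed vertex that now lies in $S$. Hence

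$$t-t'\le\mathrm{wait}(S,v)+\sum_{u\in P\cap S}\big|I_u\cap[t',t]\big|.$$

Multiply by $f_P$ and sum over all paths and leaders. The moats are disjoint, so each $u\in W^t$ receives a coefficient of at most $x_u$. Each exposed $v$ contributes at most $x_v$ times the sum of its waits.

This sum is $\mathrm{offer}(v)$ plus the largest wait. By Lemma 3.1(a), the offer is at most $\min\{c(v),\Delta t\}$ and the largest wait is at most $\min\{t,2c(v)\}$. $\square$

The inequality also holds after the run has ended, with $Z(t)=0$ and no vertex exposed.

Now let $T^*$ be an optimal tree and put $\gamma=c(T^*)$. Take $(x,z,f)$ to be the corresponding integral solution. Then $Z(t)$ is the number of leaders in $T^*$.

**Lemma 4.2.** *Let $t_0$ be the starting time of the first stage with at most $q$ leaders in $T^*$. Then*

$$\int_0^{t_0}Z(t)\,dt\le\big(\ln(3k/q)+6\big)\gamma .$$

*Proof.* Lemma 4.1 with $t'=0$ gives

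$$tZ(t)\le3c(T^*\setminus W^t)+2c(T^*\cap W^t)\le3\gamma.\tag{4}$$

Put $t_1=\gamma/k$ and $t_2=3\gamma/q$. By (4) we have $t_0\le t_2$, so we may assume $\gamma>0$. Since $Z\le k$, the interval $[0,t_1]$ contributes at most $\gamma$ to the integral.

For $t_1<t<t_2$, apply Lemma 4.1 with $t'=t^2/t_2$. By (4), $t'Z(t)\le qt$. Let $e(t)$ be the number of exposed vertices of $T^*$. Their total cost is at most $\gamma-c(T^*\cap W^t)$. Thus, except at finitely many times,

$$Z(t)\le q+e(t)+\frac\gamma t+\frac1t\sum_{u\in T^*\cap W^t}\Big(\big|I_u\cap[t^2/t_2,\,t]\big|-c(u)\Big).$$

Over $[t_1,t_2]$, the first three terms integrate to at most $3\gamma$, $2\gamma$ and $\gamma\ln(3k/q)$ respectively. We claim that the last term has a non-positive integral.

Fix $u\in T^*$ bought before $t_2$. Let $t_u$ be the larger of $t_1$ and its purchase time. Since $I_u\subseteq[0,t_u]$, the set $I_u\cap[t^2/t_2,t]$ is empty for $t>\sqrt{t_ut_2}$. So $u$ contributes at most

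$$\int_{t_u}^{\sqrt{t_ut_2}}\frac{2c(u)}t\,dt-\int_{t_u}^{t_2}\frac{c(u)}t\,dt=0.\qquad\square$$

**Lemma 4.3.** *Given an interrupted run, we can find in time $2^{O(q)}n^{O(1)}$ a pair $(U,\mathcal Q)$ minimizing*

$$c(U\setminus W_m)-\sum_{S\in\mathcal Q}\sigma(S),\tag{5}$$

*where $U\supseteq W_m$ and $\mathcal Q\subseteq\mathcal A$ consists of at most $q$ moats contained in $K(U)$.*

*Proof.* We use two standard results.

- In time $2^{O(q)}n^{O(1)}$ one can list maps $\chi:\mathcal A\to\{1,\dots,q\}$ such that every set of at most $q$ moats is mapped injectively by one of them [2].
- In a digraph with non-negative arc costs, the Dreyfus–Wagner recursion [8] finds a cheapest arborescence with a given root reaching $q$ given vertices in time $3^qn^{O(1)}$.

For each $\chi$, build a digraph as follows. Replace every edge of $G$ by two opposite arcs. An arc entering $v$ costs $c(v)$ if $v\notin W_m$, and 0 otherwise. Add sinks $g_1,\dots,g_q$, and let $\bar\sigma\geq 0$ bound all surpluses. Add an arc of cost $\bar\sigma$ from $r$ to each sink. For each $S\in\mathcal A$, add an arc of cost $\bar\sigma-\sigma(S)$ from a vertex of $S$ to $g_{\chi(S)}$.

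An arborescence rooted at $r$ that reaches all sinks defines a feasible pair. The set $U$ consists of $W_m$ and its vertices in $G$, and $\mathcal Q$ consists of the moats whose sink arcs it uses. Its cost is $q\bar\sigma$ plus (5). Conversely, a feasible pair with $\chi$ injective on $\mathcal Q$ yields an arborescence of cost at most $q\bar\sigma$ plus (5). So the cheapest arborescence over all $\chi$ gives an optimal pair. $\square$

*Proof of Theorem 1.2.* Choose a rational $\beta$ with $\ln(3k/q)+7\le\beta\le\ln(k/q)+9$, and put $b=\beta\pi$. For every stage of the unguided run, interrupt the run at its start, compute $U$ by Lemma 4.3, and call `Prune`$(U)$. Return the tree with the least value of $c(T)+b(R\setminus T)$.

Consider the stage from Lemma 4.2. One feasible pair consists of $W_m\cup T^*$ and the moats whose leaders lie in $T^*$. Corollary 3.4 and the optimality of the computed pair give

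$$c(T)+b(R\setminus T)\le\sum_{a\in R\cap T^*}p_a+\gamma+\Big(\sum_{a\in R\setminus T^*}p_a+\sum_{S\in\mathcal A:\,a(S)\notin T^*}\sigma(S)\Big).$$

The first sum equals $\int_0^{t_0}Z(t)\,dt$. By Lemma 3.5, the term in parentheses is at most $b(R\setminus T^*)$. Lemma 4.2 now yields

$$c(T)+\beta\,\pi(R\setminus T)\le\beta\gamma+\beta\,\pi(R\setminus T^*)=\beta\, opt .$$

For the polynomial-time statement, let $q=\lceil e^9\ln n\rceil$. If $k>q$, then $\ln(k/q)+9\le\ln k-\ln\ln n$. If $k\le q$, apply Lemma 4.3 at the start of the first stage with $b=\pi$. The moats of $\mathcal A$ are then single terminals whose surpluses are their penalties, so $K(U)$ is an optimal solution. $\square$

## A Prize-Collecting Steiner Forest

In the forest problem we are given $h$ pairs of vertices, each with a penalty. We choose $F\subseteq V$ and pay $c(F)$ plus the penalties of the pairs not connected in $G[F]$. Here $\Delta\ge1$ bounds $\min\{\deg(v),2h\}$ over the vertices of positive cost.

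**Theorem A.1.** *Node-weighted prize-collecting Steiner forest has a deterministic polynomial-time approximation with ratio $\ln\Delta+2\ln(2+\ln\Delta)+O(1)$ relative to its flow relaxation.*

*Proof.* Attach a zero-cost vertex to each vertex that occurs in a pair. To this new vertex attach a separate zero-cost terminal for each such pair. Degrees of positive-cost vertices grow by at most one.

Solve the analogue of (P), with a flow of value $z_j$ between the two terminals of pair $j$. Let $\epsilon=1/(2+\ln\Delta)$, and discard the pairs with $z_j<1-\epsilon$. Their penalties total at most $1/\epsilon$ times the penalty term of the LP. Let $R$ be the set of terminals of the remaining pairs.

*Growth.* Run the unguided `Grow` without root or funds. Replace event [A] by the following: if two live partners lie in the same moat, both die. Partners are connected in $G$, so the run ends after polynomially many events with all terminals dead. Let $N(t)$ be the number of active moats at time $t$.

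At a regular time, each active moat contains a live terminal whose partner lies outside it. Pick one such terminal per moat, and orient its flow, of value at least $1-\epsilon$, away from it. The moat of this terminal has been active since time 0, so the proof of Lemma 4.1 applies with it in place of the leader. Taking $t'=\epsilon t$ gives

$$(1-\epsilon)^2N(t)\le\sum_{v:\,t\in I_v}x_v\Big(1+\min\Big\{\frac{c(v)}t,\Delta\Big\}\Big)+\frac1t\sum_ux_u\big|I_u\cap[\epsilon t,t]\big|.$$

Exchanging the order of integration shows that $\int_0^\infty|I_u\cap[\epsilon t,t]|\,dt/t=|I_u|\ln(1/\epsilon)$. Integrating the first sum as in Lemma 3.7, we obtain

$$\int_0^\infty N(t)\,dt\le\frac{3+\ln(2\Delta)+2\ln(1/\epsilon)}{(1-\epsilon)^2}\;c\cdot x.\tag{6}$$

*Pruning.* Put $U_{m+1}=W_m$. For $i=m,\dots,1$, choose a minimal $U_i$ with $W_i\cup X\subseteq U_i\subseteq U_{i+1}$ such that any two vertices of $L_i$ connected in $G[U_{i+1}]$ remain connected in $G[U_i]$. Return $F=U_1$. Two partners are live and share a moat in the stage before they die, so $F$ connects them.

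Let $N_i$ and $N_i'$ now count all components of $G[W_i]$ and $G[W_i\cup X]$ that meet $L_i$. The tree argument of Lemma 3.2, applied in each component of $G[U_i]$ that meets $L_i$, shows that at most $2N_i'$ vertices of $F\setminus X$ are exposed in stage $i$. Hence $c(F\setminus X)\le\sum_i\delta_iN_i'$. The witness argument of Lemma 3.3, applied to all of $X$, gives $c(X)\le\sum_i\delta_i(N_i-N_i')$.

Thus $c(F)\le\sum_i\delta_iN_i=\int_0^\infty N(t)\,dt$. The theorem follows from (6) and the choice of $\epsilon$. $\square$
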